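\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dlog}{\,\frac{\mathrm{d}x}{x}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Domains of attraction for coagulation with time-dependent tails]{Uniqueness and domains of attraction\\ for self-similar coagulation with time-dependent tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
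We prove the scaling hypothesis for Smoluchowski's coagulation equation on an interval of tail exponents, for every sufficiently regular kernel of homogeneity $\gamma\le1$ with $K(x,1)\sim x^{\gamma-1}$ as $x\to0$. For $0<\rho<\rho_*(K)$, the self-similar profile of unit mass with decay $x^{-(2+\rho)}$ is unique up to dilation. A solution converges to it if and only if the initial mass in clusters larger than $x$ is regularly varying with index $-\rho$. The kernel need not be close to a solvable one, and the datum need not be close to the profile. The proof extends to these kernels the parametrization of eternal solutions by L\'evy measures, for measures of small index. We also show, with no restriction on the exponent, that every scaling limit has either an exact power tail or finite moments of all positive orders.
\end{abstract}

\maketitle

\section{Introduction}

In Smoluchowski's model of aggregation, clusters of sizes $x$ and $y$ merge at a rate $K(x,y)$, and the size density $f$ evolves by
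\begin{equation}\label{eq:smol}
\partial_tf(x,t)=\frac12\int_0^xK(x-y,y)f(x-y,t)f(y,t)\de y-f(x,t)\int_0^\infty K(x,y)f(y,t)\de y .
\end{equation}
We consider kernels of homogeneity $\gamma\le1$ that are asymptotically linear in the larger size:
\begin{equation}\label{kernel0}
K(x,y)\sim x\,y^{-a}\quad\text{as }y/x\to0,\qquad a=1-\gamma\ge0 .
\end{equation}
Examples are the sum kernel $xy^{-a}+yx^{-a}$, the shear kernel $(x^{1/3}+y^{1/3})^3$, the Brownian kernel for linear chains $(x+y)(x^{-1}+y^{-1})$, and the free molecular kernel for aggregates of fractal dimension two, $(x^{1/2}+y^{1/2})^2(x^{-1}+y^{-1})^{1/2}$.

The scaling hypothesis asserts that $s(t)^2f(s(t)x,t)$ converges to a self-similar profile $\Phi(x)$ for a suitable typical size $s(t)$, see \cite{vDE88}. For the solvable kernels $2$, $x+y$ and $xy$, Menon and Pego \cite{MP04} found all profiles and described their domains of attraction by regular variation. Bertoin \cite{Ber02} parametrized the eternal solutions for $x+y$ by L\'evy measures, and it is shown in \cite{MP08} that this linearizes the long-time dynamics. These results depend on the Laplace transform. For general kernels, profiles are known to exist \cite{EMR05,FL05,NTV16,NV13}. Results on uniqueness or convergence concern perturbations of the constant kernel \cite{CT,NTV16b,Thr}, or kernels of special form, such as inverse power laws \cite{Lau18} and the diagonal kernel \cite{LNV18}.

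For the class \eqref{kernel0}, Bonacini, Niethammer and Vel\'azquez constructed profiles of finite mass that decay like $x^{-(2+\rho)}$, for all small $\rho>0$. The case $\gamma<1$ is treated in \cite{BNV1}, and the case $\gamma=1$, following a conjecture of \cite{HNV}, in \cite{BNV2}. The tails of the corresponding self-similar solutions have a time-dependent amplitude. Their fixed point argument gives uniqueness only in a small set of functions, as is pointed out in \cite{BNV2}. It does not show whether these profiles describe the long-time behaviour of any other solution.

Here we prove that for small $\rho$ the profiles are unique without any condition on their shape, and we determine their domains of attraction exactly. To our knowledge, this is the first such description for solutions of finite mass that applies to a whole class of kernels, with no algebraic structure and no closeness to a solvable case.

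\subsection*{Self-similar solutions}
Throughout the paper we assume that
\begin{equation}\label{kernel1}
K\in C^2((0,\infty)^2)\text{ is symmetric, nonnegative and homogeneous of degree }\gamma=1-a\le1,
\end{equation}
and that $k(z):=z^aK(z,1)$ satisfies, for some $K_0>0$ and $\delta\in(0,1]$,
\begin{equation}\label{kernel2}
|k(z)-1|+|zk'(z)|+|z^2k''(z)|\le K_0z^\delta\qquad\text{for }0<z\le1 .
\end{equation}
Thus $K(x,y)=xy^{-a}k(y/x)$. These are the hypotheses of \cite{BNV1,BNV2} with two derivatives added. They hold in all the examples above.

All measures are defined on $(0,\infty)$, and weak convergence refers to bounded continuous test functions. We write $\pr\phi\mu=\int\phi\de\mu$, $|\mu|=\pr1\mu$, and
\[
D=x\partial_x,\qquad \phi_R=\phi(\cdot/R),\qquad T_\mu(x)=\mu((x,\infty)),\qquad M_\gamma(\mu)=\pr{x^{-a}}\mu .
\]
The dilate $\mu(R\,\cdot)$ is defined by $\pr\phi{\mu(R\,\cdot)}=\pr{\phi_R}\mu$.

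We normalize the mass to one and work with the mass distribution $m_t=xf(x,t)\de x$, so that $M_\gamma(m_t)$ is the $\gamma$-moment of $f$. Equation \eqref{eq:smol} becomes
\begin{equation}\label{eq:weak}
\frac{\mathrm d}{\mathrm dt}\pr\phi{m_t}=\frac12\iint\cQ\phi\de m_t\de m_t,
\end{equation}
where
\[
\cQ\phi(x,y)=\frac{K(x,y)}{xy}\bigl[(x+y)\phi(x+y)-x\phi(x)-y\phi(y)\bigr].
\]
A \emph{solution} is a weakly continuous family of probability measures $(m_t)_{t>t_0}$, with $t_0\ge-\infty$, such that $M_\gamma(m_t)$ is locally integrable and \eqref{eq:weak} holds in integrated form for $\phi\in C_c^\infty(0,\infty)$. It has the probability measure $m_0$ as \emph{initial datum} if $t_0=0$, $m_t\to m_0$ weakly as $t\downarrow0$, and $M_\gamma(m_t)$ is integrable near $0$. The discrete coagulation equations are included.

A \emph{profile} is a probability measure $\mu$ with $M_\gamma(\mu)<\infty$ such that, for some $b\ge0$,
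\begin{equation}\label{eq:profile}
b\pr{D\phi}\mu=\frac12\iint\cQ\phi\de\mu\de\mu\qquad\text{for all }\phi\in C_c^\infty(0,\infty).
\end{equation}
Equivalently, $\mu(\cdot/s(t))$ is a solution when $s'=bs^\gamma$. The dilate $\mu(R\,\cdot)$ is again a profile, with both $b$ and $M_\gamma$ multiplied by $R^a$. The formal asymptotics in \cite{BNV1,HNV} link the decay $T_\mu(x)\sim cx^{-\rho}$ to the relation
\begin{equation}\label{eq:b}
b=\frac{1+\rho}\rho\,M_\gamma(\mu).
\end{equation}
Finally, a probability measure $\mu$ is a \emph{scaling limit} of a solution if $m_t(s(t)\,\cdot)\to\mu$ weakly as $t\to\infty$, for some positive function $s$.

\subsection*{Main results}
Recall that a positive function $T$ is regularly varying with index $-\rho$ if $T(\lambda x)/T(x)\to\lambda^{-\rho}$ as $x\to\infty$, for every $\lambda>0$.

\begin{theorem}\label{thm:main}
Assume \eqref{kernel1} and \eqref{kernel2}. Every probability measure $m_0$ is the initial datum of exactly one solution. Moreover, there is $\rho_*>0$, depending only on $K$, such that the following holds for each $\rho\in(0,\rho_*)$.
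\begin{enumerate}
\item[(i)] Up to dilation there is exactly one profile satisfying \eqref{eq:b}. Its tail is asymptotic to a positive multiple of $x^{-\rho}$. We denote it by $\mu_\rho$, normalized by $b=1$ if $\gamma<1$ and by $T_{\mu_\rho}(x)\sim x^{-\rho}$ if $\gamma=1$.
\item[(ii)] The solution with datum $m_0$ has the scaling limit $\mu_\rho$ if and only if $T_{m_0}$ is regularly varying with index $-\rho$.
\item[(iii)] In that case $m_t(s(t)\,\cdot)\to\mu_\rho$ holds with
\[
s(t)=\bigl((1-\gamma)t\bigr)^{\frac1{1-\gamma}}\quad\text{if }\gamma<1,\qquad\quad s(t)=e^t\xi(t)\quad\text{if }\gamma=1,
\]
where $\xi$ is any function with $e^tT_{m_0}(\xi(t))\to1$.
\end{enumerate}
\end{theorem}

In particular, for small $\rho$ we have $\mu_\rho=x\Phi_\rho(x)\de x$, up to dilation, where $\Phi_\rho$ is the profile of \cite{BNV1,BNV2}. For $\gamma<1$ the datum selects the profile but has no influence on $s(t)$, not even through a slowly varying factor.

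The second result involves no smallness assumption. It shows that \eqref{eq:b} and regular variation of the datum are necessary for every scaling limit with a power tail.

\begin{theorem}\label{thm:limits}
Let the solution with datum $m_0$ have a scaling limit $\mu$. Then $\mu$ is a profile. Define $\rho$ by \eqref{eq:b} if $b>M_\gamma(\mu)$, and put $\rho=\infty$ otherwise. Then $T_{m_0}(x)=O(x^{-q})$ as $x\to\infty$ for every $q<\rho$, and exactly one of the following holds:
\begin{enumerate}
\item[(a)] $\rho<\infty$, $T_\mu(x)\sim cx^{-\rho}$ for some $c>0$, and $T_{m_0}$ is regularly varying with index $-\rho$;
\item[(b)] $\rho\ge\rho_*$, and $\mu$ has finite moments of all positive orders.
\end{enumerate}
\end{theorem}

Both theorems rest on a change of variables that makes the tail stationary. Given a solution $m$, choose a primitive $\theta(t)$ of $M_\gamma(m_t)$. We shall see that it maps $(t_0,\infty)$ onto an interval $(\theta_0,\infty)$, with $\theta_0\ge-\infty$. We put
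\begin{equation}\label{variables}
n_\theta=e^{-\theta}m_t(e^\theta\,\cdot),\qquad\theta=\theta(t).
\end{equation}
Let $\omega(x)=(x/(1+x))^{\rho_*}$, and let $\cH$ be the set of nonzero nonnegative measures $H$ with $\pr\omega H<\infty$. We say that $H_j\to H$ in $\cH$ if $\omega H_j\to\omega H$ weakly and $|H_j|\to|H|$ in $(0,\infty]$. We call $H$ the \emph{trace} of $n$ if $n_\theta\to H$ in $\cH$ as $\theta\downarrow\theta_0$. Finite traces correspond to initial data. Infinite traces correspond to \emph{eternal} solutions, by which we mean those with $\theta_0=-\infty$.

\begin{theorem}\label{thm:levy}
Every $H\in\cH$ is the trace of exactly one family $n$ of the form \eqref{variables}. If $H_j\to H$ in $\cH$, then the corresponding families satisfy $n^j_\theta\to n_\theta$ weakly for every $\theta>-\log|H|$. Conversely, an eternal solution has a trace whenever $\sup_{\theta\le0}\pr{\min\{1,x\}^q}{n_\theta}<\infty$ for some $q\in(0,\rho_*)$.
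\end{theorem}

Time evolution and rescaling act on traces by $H\mapsto e^hH(\lambda\,\cdot)$, whatever the kernel. Hence the complicated dynamics found in \cite{MP08} for solvable kernels occurs throughout the class \eqref{kernel0}.

\begin{corollary}\label{cor}
For every kernel satisfying \eqref{kernel1} and \eqref{kernel2}:
\begin{enumerate}
\item[(i)] the data whose solutions have no scaling limit contain a dense $G_\delta$ set in the weak topology;
\item[(ii)] there are eternal solutions that are invariant under a discrete group of scalings but are not self-similar;
\item[(iii)] there is a single solution whose rescalings accumulate, as $t\to\infty$, at every $\mu_\rho$ with $0<\rho<\rho_*$.
\end{enumerate}
\end{corollary}

Our $\rho_*$ is small, and we do not claim that it is the critical exponent conjectured in \cite{BNV1,HNV}. In particular we do not prove convergence for rapidly decaying data. Some restriction on $\rho$ is needed, since for certain kernels there are no profiles with large $\rho$, see \cite{BNV2}.

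The main step is Theorem~\ref{thm:contraction}. It states that a weighted weak distance between any two families $n$ with traces is nonincreasing, provided that each family is run by its own clock. Weighted $L^1$ distances between primitives were used for the Cauchy problem by Fournier and Lauren\c cot \cite{FL06}, and contractive weak norms for the solvable kernels appear in \cite{CLT}. The use of a weight that grows ahead of a front comes from the stability theory of travelling waves \cite{Sat76}.

Section~\ref{sect:heur} explains the idea. Section~\ref{sect:contraction} contains the contraction argument, and Section~\ref{sect:estimates} the estimates on the kernel that it needs. Theorem~\ref{thm:levy} is proved in Section~\ref{sect:existence}. In Section~\ref{sect:decay} we prove Theorem~\ref{thm:limits}, and then deduce Theorem~\ref{thm:main} and Corollary~\ref{cor}.

\section{Heuristics}\label{sect:heur}

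This section is formal and is not used in the proofs. By \eqref{kernel0}, a cluster much larger than the typical one grows at the rate
\[
\dot x\approx\int xy^{-a}\,yf(y,t)\de y=M_\gamma(m_t)\,x,
\]
and it rarely meets a cluster of its own size. So the sizes of large clusters, and the mass that they carry, are multiplied by $e^\theta$:
\[
T_{m_t}(x)\approx e^\theta\,T_{m_0}(e^{-\theta}x).
\]
In the variables \eqref{variables} this reads $T_{n_\theta}\approx T_{m_0}$. Since $|n_\theta|=e^{-\theta}$, one can picture $n_\theta$ as the initial datum, eroded from the left up to a front $\xi(\theta)$ with $T_{m_0}(\xi)\approx e^{-\theta}$. If $T_{m_0}(x)\sim x^{-\rho}$, then $\xi\approx e^{\theta/\rho}$ and $s=e^\theta\xi\approx e^{(1+1/\rho)\theta}$. This is \eqref{eq:b}.

Now take two solutions with the same tail. Their difference is created at the front. Suppose that it grows at most like $e^{C\theta}$ in a norm with weight $x^{\delta/2}$, where $C$ depends only on the kernel. The size of the front itself in this norm is $\xi^{\delta/2}e^{-\theta}$. The relative difference is therefore of order
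\[
\exp\Bigl(\Bigl(C+1-\frac\delta{2\rho}\Bigr)\theta\Bigr),
\]
which tends to zero if $\rho$ is small.

The difficulty is to find a norm for which $C$ does not depend on the solutions. The action of small clusters on large ones loses derivatives, and the absorption rate $x^{-a}$ of small clusters is unbounded if $a>0$. We handle both by smoothing the difference with the resolvent of a second order operator in $\log x$.

\section{Uniqueness in a moving frame via contraction}\label{sect:contraction}

For a test function $\phi$ we write $\psi(x)=x\phi(x)$, so that $\psi'=\phi+D\phi$, and we define
\[
\cR\phi(x,y)=\cQ\phi(x,y)-y^{-a}\psi'(x)-x^{-a}\psi'(y).
\]
This function is symmetric, and $\cR\phi_R(x,y)=R^{-a}\cR\phi(x/R,y/R)$. For $y\le x$, put $z=y/x$ and
\[
I=\frac{\psi(x+y)-\psi(x)}y=\int_0^1\psi'(x+sy)\de s .
\]
Then $\cQ\phi=y^{-a}k(z)(I-\phi(y))$, and hence
\begin{equation}\label{eq:R}
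y^a\cR\phi(x,y)=-\phi(y)-z^a\psi'(y)+\bigl(I-\psi'(x)\bigr)+\bigl(k(z)-1\bigr)\bigl(I-\phi(y)\bigr).
\end{equation}
Let $C_b^j$ be the space of functions for which $\phi,\dots,D^j\phi$ are bounded and continuous. These formulas give
\begin{equation}\label{eq:crude}
|\cQ\phi|+|\cR\phi|\le C(x\wedge y)^{-a}\sup(|\phi|+|D\phi|).
\end{equation}
By approximation and dominated convergence, \eqref{eq:weak} and \eqref{eq:profile} therefore hold for all $\phi\in C^1_b$. The same applies to the equation in the moving frame,
\begin{equation}\label{equation}
\frac{\mathrm d}{\mathrm d\theta}\pr\phi{n_\theta}=\frac1{2N(\theta)}\iint\cR\phi\de n_\theta\de n_\theta,\qquad N(\theta):=M_\gamma(n_\theta).
\end{equation}
A solution of \eqref{equation} is a weakly continuous family of nonnegative measures, with $|n_\theta|=e^{-\theta}$ and $N$ locally bounded, which satisfies \eqref{equation} in integrated form for $\phi\in C_c^\infty$. As $N$ is positive and lower semicontinuous, $1/N$ is locally bounded too.

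\subsection*{Definition of the parameters}
Fix $\sigma\ge a+2$ so large that $\eta:=(\sigma^2-\frac14)^{-1}$ satisfies
\begin{equation}\label{eq:sigma}
\eta\,(8a\sigma+2a^2+2a)\le\tfrac12 .
\end{equation}
Lemmas~\ref{lem:mono} and \ref{lem:kato} below provide constants $p_0$ and $\Lambda$ that depend only on $K$. We set
\begin{equation}\label{eq:p}
\rho_*=p:=\min\Bigl\{p_0,\frac\delta{2+4\Lambda}\Bigr\},\qquad\omega(x)=\Bigl(\frac x{1+x}\Bigr)^p .
\end{equation}
Lemma~\ref{lem:mono} states that $\cR\omega\le0$. Therefore, for every solution of \eqref{equation} and every $R>0$,
\begin{equation}\label{eq:mono}
\theta\mapsto\pr{\omega_R}{n_\theta}\quad\text{is nonincreasing.}
\end{equation}
If $n$ has trace $H$, it follows that $\pr{\omega_R}{n_\theta}\le\pr{\omega_R}H$, because $\omega_R/\omega$ is bounded. Note also that $T_\mu(R)\le2\pr{\omega_R}\mu$ for every $\mu\geq0$.

\begin{lemma}\label{lem:frame}
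Let $m$ be a solution. Then $\theta$ maps $(t_0,\infty)$ onto an interval $(\theta_0,\infty)$, the family \eqref{variables} solves \eqref{equation}, and
\begin{equation}\label{eq:MN}
M_\gamma(m_t)=e^{\gamma\theta}N(\theta)\quad\text{is finite and nonincreasing.}
\end{equation}
Conversely, every solution of \eqref{equation} on $(\theta_0,\infty)$ comes from a solution $m$, which is unique up to translation in time. Solutions with datum $m_0$ and $\theta(0)=0$ correspond to families with trace $m_0$.
\end{lemma}

\begin{proof}
If $\phi$ is nonincreasing, then $\cQ\phi\le0$. Taking $\phi=(x+\varepsilon)^{-a}$ and letting $\varepsilon\downarrow0$, we see that $M_\gamma(m_t)$ is nonincreasing, and hence finite. So $\theta$ is locally bi-Lipschitz. With $\tilde\phi=\phi(e^{-\theta}\cdot)$, the chain rule gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\pr\phi{n_{\theta(t)}}
&=e^{-\theta}\Bigl[\frac12\iint\cQ\tilde\phi\de m_t\de m_t-M_\gamma(m_t)\pr{\tilde\phi+D\tilde\phi}{m_t}\Bigr]\\
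&=\frac{e^{-\theta}}2\iint\cR\tilde\phi\de m_t\de m_t=\frac{e^{\gamma\theta}}2\iint\cR\phi\de n_\theta\de n_\theta .
\end{align*}
Dividing by $\theta'=M_\gamma(m_t)=e^{\gamma\theta}N$ yields \eqref{equation}.

Suppose that $\theta(t)$ has a finite limit $\theta_1$ as $t\to\infty$. By \eqref{eq:mono} there is $R$ such that $T_{n_\theta}(R)\le\frac12e^{-\theta_1}$ for $\theta$ near $\theta_1$. Then $N\ge\frac12e^{-\theta_1}R^{-a}$. So $\theta'$ is bounded away from zero, a contradiction.

For the converse, define $t$ by $\mathrm dt=e^{-\gamma\theta}N^{-1}\mathrm d\theta$ and reverse the computation. Since $M_\gamma(m_t)$ is nonincreasing, $t\to\infty$ as $\theta\to\infty$, and $t_0$ is finite whenever $\theta_0$ is. This also gives the last assertion.
\end{proof}

\begin{remark}[Scaling]\label{rm:scaling}
If $n$ solves \eqref{equation} with trace $H$, then $\theta\mapsto e^hn_{\theta+h}(\lambda\,\cdot)$ solves it with trace $e^hH(\lambda\,\cdot)$, for all $h\in\R$ and $\lambda>0$. Next, let $\mu$ be a probability measure and $\beta\in\R$. Substitution shows that
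\begin{equation}\label{eq:ss}
\nu_\theta=e^{-\theta}\mu(e^{-\beta\theta}\,\cdot)
\end{equation}
solves \eqref{equation} on some interval, or equivalently on $\R$, if and only if $\mu$ is a profile with $b=(1+\beta)M_\gamma(\mu)$. Here $b\ge0$ is automatic, as one sees by testing \eqref{eq:profile} with an increasing function.
\end{remark}

\subsection*{A weak distance}
Let $\Delta=D^2+D$, so that $\Delta\phi=x\psi''$, and let $P=1-\eta\Delta$. In the variable $X=\log x$, the operator $P$ has the fundamental solution
\[
G(X)=\frac1{2\sigma\eta}\,e^{-\sigma|X|-X/2}.
\]
For a bounded measurable function $\chi$ and a finite signed measure $\mu$, put
\[
P^{-1}\chi(x')=\int G\Bigl(\log\frac{x'}x\Bigr)\chi(x)\dlog,\qquad E[\mu](x)=\int G\Bigl(\log\frac{x'}x\Bigr)\mu(\mathrm dx').
\]
Then $E[\mu]\in W^{1,1}(\R)$ as a function of $X$, and
\begin{equation}\label{eq:dual}
\pr{P^{-1}\chi}\mu=\int\chi\,E[\mu]\dlog .
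\end{equation}
In particular $E[\mu]$ determines $\mu$. We call a bounded positive function $w\in C^2(0,\infty)$ an \emph{admissible weight} if
\[
0\le Dw\le\tfrac\delta2\,w,\qquad|D^2w|\le2w .
\]
We have $\int G(X)e^{|X|/2}\de X\le\sigma/(\sigma-1)\le2$ and $|G'|\le2\sigma G$. So if $w$ is admissible and $|\chi|\le w$, then $\phi=P^{-1}\chi$ belongs to $C_b^1\cap W^{2,\infty}_{\rm loc}$ and
\begin{equation}\label{eq:phi}
|\phi|\le2w,\qquad|D\phi|\le4\sigma w,\qquad|\Delta\phi|=\eta^{-1}|\phi-\chi|\le3\sigma^2w .
\end{equation}

We compare two solutions in the time variable that makes \eqref{equation} quadratic. If $n$ has trace $H$, let
\begin{equation}\label{eq:tau}
\tau=\int_{\theta_0}^\theta\frac{\mathrm d\theta'}{N(\theta')}.
\end{equation}
This integral is finite. If $\theta_0>-\infty$, this follows from \eqref{eq:MN}. If $\theta_0=-\infty$, it follows from $N(\theta)\ge n_\theta((0,1])\ge e^{-\theta}-2\pr\omega H$.

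\begin{theorem}[Contraction]\label{thm:contraction}
For $i=1,2$, let $n^i$ solve \eqref{equation} on $(-\log|H_i|,\infty)$ with trace $H_i\in\cH$, and let $\theta_i(\tau)$ be the inverse of its clock \eqref{eq:tau}. Let $L\ge\max_i\pr\omega{H_i}$, and put
\[
w_\tau=\omega\,(v_1v_2)^\Lambda,\qquad v_i=\frac\omega{\omega+Le^{\theta_i(\tau)}} .
\]
Then
\[
d(\tau)=\int w_\tau\,\bigl|E\bigl[n^1_{\theta_1(\tau)}-n^2_{\theta_2(\tau)}\bigr]\bigr|\dlog
\]
is nonincreasing on the interval where both $\theta_i$ are defined. If $H_1=H_2$, then $n^1=n^2$.
\end{theorem}

\begin{proof}
We omit the arguments $\theta_i(\tau)$, and write $\mu=n^1-n^2$, $\bar n=\frac12(n^1+n^2)$ and $E=E[\mu]$.

\medskip\noindent\textit{Step 1: the weight.}
We have $0\le D\log\omega\le p$ and $|D^2\log\omega|\le p$. Moreover $D\log v_i=(1-v_i)D\log\omega$, whence $|D^2\log v_i|\le2p$. By \eqref{eq:p},
\[
0\le D\log w_\tau\le(1+2\Lambda)p\le\tfrac\delta2,\qquad|D^2\log w_\tau|\le(1+4\Lambda)p\le1 .
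\]
So $w_\tau$ is admissible, and so is $\omega$. Since $\theta_i'=N_i$,
\begin{equation}\label{eq:dw}
\partial_\tau w_\tau=-\Lambda w_\tau\sum_i(1-v_i)N_i .
\end{equation}
The ratio $w_\tau/\omega$ is nondecreasing in $x$. Hence $w_\tau(x\wedge y)\le w_\tau(x)\min\{1,\omega(y)/\omega(x)\}$. The functions $y^{-a}$ and $\omega(y)$ are oppositely monotone, so Chebyshev's integral inequality and \eqref{eq:mono} give
\[
\pr{y^{-a}\omega}{n^i}\le e^{\theta_i}N_i\pr\omega{n^i}\le Le^{\theta_i}N_i .
\]
Using $\min\{1,u\}\le2u/(1+u)$, we obtain
\begin{equation}\label{eq:rate}
\int y^{-a}w_\tau(x\wedge y)\,\bar n(\mathrm dy)\le\frac{w_\tau(x)}2\sum_iN_i\min\Bigl\{1,\frac{Le^{\theta_i}}{\omega(x)}\Bigr\}\le w_\tau(x)\sum_i\bigl(1-v_i(x)\bigr)N_i .
\end{equation}

\medskip\noindent\textit{Step 2: monotonicity.}
By \eqref{equation} and the symmetry of $\cR\phi$,
\[
\frac{\mathrm d}{\mathrm d\tau}\pr\phi\mu=\iint\cR\phi(x,y)\,\mu(\mathrm dx)\,\bar n(\mathrm dy)\qquad\text{for }\phi\in C_b^1 .
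\]
Take $\phi=P^{-1}\chi$. Since $G\in W^{1,1}(\R)$, formula \eqref{eq:R} and Fubini's theorem show that the right-hand side equals $\int\chi F_\tau\,\mathrm dx/x$. Here $F_\tau$ does not depend on $\chi$, and its norm in $L^1(\mathrm dx/x)$ is at most $C|\bar n|M_\gamma(\bar n)$. By \eqref{eq:dual}, $\partial_\tau E=F_\tau$ in $L^1(\mathrm dx/x)$. Consequently $d$ is locally absolutely continuous, and for almost every $\tau$
\[
d'(\tau)=\int\partial_\tau w_\tau\,|E|\dlog+\iint\cR\phi(x,y)\,\mu(\mathrm dx)\,\bar n(\mathrm dy),\qquad\phi=P^{-1}(w_\tau\sgn E).
\]
We apply Lemma~\ref{lem:kato} for each $y$, and then use \eqref{eq:dw} and \eqref{eq:rate}:
\[
d'(\tau)\le\int\Bigl[\partial_\tau w_\tau(x)+\Lambda\int y^{-a}w_\tau(x\wedge y)\,\bar n(\mathrm dy)\Bigr]|E(x)|\dlog\le0 .
\]

\medskip\noindent\textit{Step 3: uniqueness.}
Let $H_1=H_2=H$. As $w_\tau\le\omega$, we have $d(\tau)\le\sup_{|\chi|\le\omega}\pr{P^{-1}\chi}\mu$. By \eqref{eq:phi}, the functions $\omega^{-1}P^{-1}\chi$ with $|\chi|\le\omega$ are uniformly bounded and equicontinuous. Weak convergence is uniform on such a family, and both $\omega n^1$ and $\omega n^2$ converge weakly to $\omega H$. So $d(\tau)\to0$ as $\tau\downarrow0$, and $d$ vanishes identically.

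Thus $n^1_{\theta_1(\tau)}=n^2_{\theta_2(\tau)}$. Comparing total masses gives $\theta_1=\theta_2$ on the common interval. At its right end one of the $\theta_i$ tends to infinity, so $n^1_\theta=n^2_\theta$ for all $\theta$.
\end{proof}

\section{Technical estimates}\label{sect:estimates}

In this section $C$ depends only on $K$, and $C_\phi$ may also depend on $\phi$.

\begin{lemma}\label{lem:mono}
There is $p_0\in(0,1)$ such that $\omega=(x/(1+x))^p$ satisfies $\cR\omega\le0$ for all $p\in(0,p_0]$.
\end{lemma}

\begin{proof}
We have $0\le D\omega\le p\omega$ and $|D^2\omega|\le p\omega$. We use \eqref{eq:R} with $\phi=\omega$. On $[x,2x]$ we have $\omega(y)\le\omega\le(2/z)^p\omega(y)$. Hence
\[
|I-\psi'(x)|\le z\sup_{[x,2x]}|D\omega+D^2\omega|\le4p\,\omega(y),\qquad0\le I-\omega(y)\le\bigl[(1+p)(2/z)^p-1\bigr]\omega(y).
\]
Since $\psi'(y)\ge0$, it follows that
\[
\frac{y^a\cR\omega(x,y)}{\omega(y)}\le-1+4p+K_0\sup_{0<z\le1}z^\delta\bigl[(1+p)(2/z)^p-1\bigr].
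\]
The right-hand side tends to $-1$ as $p\to0$.
\end{proof}

The next lemma shows that $\cR\phi$ is controlled by the weight of the smaller cluster. This is the precise sense in which the tail is at rest.

\begin{lemma}\label{lem:bound}
Let $W>0$ be nondecreasing, with $x^{-\delta}W(x)$ nonincreasing. If $\phi\in W^{2,\infty}_{\rm loc}$ and $|D^j\phi|\le W$ for $j=0,1,2$, then
\begin{equation}\label{eq:bound}
|\cR\phi(x,y)|\le C(x\wedge y)^{-a}W(x\wedge y).
\end{equation}
If in addition $\phi\in C_b^1$ vanishes on $(0,r]$, where $r\ge0$, then every solution of \eqref{equation} satisfies
\begin{equation}\label{eq:speed}
\Bigl|\frac{\mathrm d}{\mathrm d\theta}\pr\phi{n_\theta}\Bigr|\le Ce^\theta\iint_{\{x>r/2\}}W(x\wedge y)\,n_\theta(\mathrm dx)\,n_\theta(\mathrm dy).
\end{equation}
\end{lemma}

\begin{proof}
The first two terms in \eqref{eq:R} are bounded by $CW(y)$. The other two are bounded by $C(z+z^\delta)W(2x)$, and $W(2x)\le(2/z)^\delta W(y)$. This proves \eqref{eq:bound}.

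If $\phi$ vanishes on $(0,r]$, then $\cR\phi(x,y)=0$ for $y\le x\le r/2$. By symmetry,
\[
\iint|\cR\phi|\de n_\theta\de n_\theta\le C\iint_{\{x>r/2\}}y^{-a}W(x\wedge y)\,n_\theta(\mathrm dx)\,n_\theta(\mathrm dy).
\]
Chebyshev's integral inequality in $y$ allows us to replace $y^{-a}$ by its mean $e^\theta N(\theta)$. This gives \eqref{eq:speed}.
\end{proof}

We record two special cases, in which $W$ is a multiple of $\omega$ or $\omega_R$. For $\phi\in C_c^\infty$,
\begin{equation}\label{eq:lip}
\Bigl|\frac{\mathrm d}{\mathrm d\theta}\pr\phi{n_\theta}\Bigr|\le C_\phi\,e^\theta\pr\omega{n_\theta}^2 .
\end{equation}
By a \emph{step function} we mean a smooth $\phi$ with values in $[0,1]$ that vanishes on $(0,\frac12]$ and equals $1$ on $[1,\infty)$. For a step function $\phi$ and $R>0$,
\begin{equation}\label{eq:step}
\Bigl|\frac{\mathrm d}{\mathrm d\theta}\pr{\phi_R}{n_\theta}\Bigr|\le C_\phi\,T_{n_\theta}(R/4)\,\kappa(\theta,R),\qquad\kappa(\theta,R):=e^\theta\pr{\omega_R}{n_\theta}\le1 .
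\end{equation}

The last lemma is a one-sided counterpart of \eqref{eq:bound} that loses no derivatives.

\begin{lemma}\label{lem:kato}
There is $\Lambda>0$, depending only on $K$, with the following property. Let $w$ be an admissible weight, and let $\mu$ be a signed measure whose total variation integrates $1+x^{-a}$. Put $E=E[\mu]$, $\chi=w\sgn E$ and $\phi=P^{-1}\chi$. Then for every $y>0$
\[
\int\cR\phi(x,y)\,\mu(\mathrm dx)\le\Lambda\,y^{-a}\int w(x\wedge y)\,|E(x)|\dlog .
\]
\end{lemma}

\begin{proof}
Dilations preserve admissibility and commute with $P$, so we may take $y=1$. By \eqref{eq:phi}, $|D^j\phi|\le Cw$ for $j\le2$. Let $\ell(x)=K(x,1)$ and $g=\cR\phi(\cdot,1)+D\phi$. Then
\begin{equation}\label{eq:g}
xg(x)=\ell(x)\bigl[\psi(x+1)-\psi(x)-\psi(1)\bigr]-\psi(x)-x^{1-a}\psi'(1),
\end{equation}
so $g\in W^{2,\infty}_{\rm loc}$. We claim that, for almost every $x$,
\begin{equation}\label{eq:claim}
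E\,Pg\le\bigl(Dw+\Lambda\,w(x\wedge1)\bigr)|E|,\qquad|g|+|Dg|\le C(1+x^{-a})\sup w .
\end{equation}

\medskip\noindent\textit{Case 1: $x\le1$.}
Formula \eqref{eq:R} for the pair $(1,x)$ gives $g=-x^{-a}\phi+g_1$, where
\[
g_1=-\phi+x^{-a}\bigl[I-\psi'(1)+(k(x)-1)(I-\phi)\bigr],\qquad I=\frac{\psi(1+x)-\psi(1)}x .
\]
For $j\le2$, the $j$-th derivative of $\psi(1+x)-\psi(1)-x\psi'(1)$ is bounded by $Cx^{2-j}w(1)$. Hence $|D^j(I-\psi'(1))|\le Cxw(1)$ and $|D^j(I-\phi)|\le Cw(1)$. By \eqref{kernel2} and the bound $w(1)\le x^{-\delta/2}w(x)$,
\[
|D^jg_1|\le C\bigl(1+x^{\delta/2-a}\bigr)w\qquad\text{for }j\le2 .
\]
This gives the second part of \eqref{eq:claim}. Next,
\[
P(x^{-a}\phi)=x^{-a}\bigl[\chi+\eta\bigl(2aD\phi-(a^2-a)\phi\bigr)\bigr].
\]
By \eqref{eq:phi} and \eqref{eq:sigma}, the term containing $\eta$ is at most $w/2$ in absolute value. As $\chi E=w|E|$, we get
\[
E\,Pg\le\Bigl[x^{-a}\bigl(Cx^{\delta/2}-\tfrac12\bigr)+C\Bigr]w|E|.
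\]
The bracket is bounded above on $(0,1]$, because its first term is negative for small $x$. Since $Dw\ge0$, the first part of \eqref{eq:claim} follows.

\medskip\noindent\textit{Case 2: $x\ge1$.}
Here $\ell(x)=xk(1/x)$. From \eqref{kernel2} and the admissibility of $w$,
\begin{equation}\label{eq:ell}
|\ell/x-1|+|\ell'-1|+|x\ell''|\le Cx^{-\delta},\qquad x^{-\delta}w(x)\le w(1).
\end{equation}
The bracket in \eqref{eq:g} and its image under $D$ are bounded by $Cw(x)$. This gives the second part of \eqref{eq:claim}.

Define
\[
\cA u(x)=\ell(x)\Bigl[\frac x{x+1}u(x+1)-u(x)\Bigr]+2\int_0^1\frac x{x+s}\,u(x+s)\de s-u(x).
\]
We differentiate \eqref{eq:g} twice and use $\Delta g=x(xg)''$ and $\Delta\phi=x\psi''$:
\begin{align*}
\Delta g=\cA(\Delta\phi)&+2(\ell'-1)\int_0^1\frac x{x+s}\,\Delta\phi(x+s)\de s\\
&+x\ell''\bigl[\psi(x+1)-\psi(x)-\psi(1)\bigr]-(a^2-a)x^{-a}\psi'(1).
\end{align*}
By \eqref{eq:ell}, $\Delta g=\cA(\Delta\phi)+O(w(1))$.

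Now let $u$ be any function with $|D^ju|\le Cw$ for $j\le2$. A Taylor expansion of $u(x)/x$ shows that the first term of $\cA u$ equals $(\ell/x)(Du-u+O(w/x))$, and that the second equals $2u+O(w/x)$. By \eqref{eq:ell},
\begin{equation}\label{eq:A}
\cA u=Du+O(w(1)).
\end{equation}
This applies to $u=\phi$ and to $u=w$. Since $\eta\Delta\phi=\phi-\chi$,
\[
Pg=g-\cA\phi+\cA\chi+O(w(1))=\cR\phi(\cdot,1)+\cA\chi+O(w(1))=\cA\chi+O(w(1)),
\]
where the last step uses \eqref{eq:bound}. In $\cA\chi(x)$, the values of $\chi$ at points other than $x$ have nonnegative coefficients. Since $|\chi|\le w$ and $\chi(x)E(x)=w(x)|E(x)|$, we conclude that $E\,\cA\chi\le|E|\,\cA w$. Now \eqref{eq:A} with $u=w$ gives the first part of \eqref{eq:claim}.

\medskip\noindent\textit{Conclusion.}
Take cutoffs $\vartheta_j\in C_c^\infty$ with $0\le\vartheta_j\le1$, such that $\vartheta_j\to1$, $D\vartheta_j\to0$ and $D^2\vartheta_j\to0$, pointwise and boundedly. By \eqref{eq:dual},
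\[
\pr{\vartheta_jg}\mu=\int\bigl[\vartheta_jPg-\eta\,(2D\vartheta_j\,Dg+g\,\Delta\vartheta_j)\bigr]E\dlog .
\]
The function $(1+x^{-a})E$ is integrable against $\mathrm dx/x$, because $\sigma\geq a+2$. So \eqref{eq:claim} and dominated convergence give
\[
\pr g\mu\le\int\bigl(Dw+\Lambda\,w(x\wedge1)\bigr)|E|\dlog .
\]
On the other hand,
\[
\pr{D\phi}\mu=-\int\chi\,DE\dlog=-\int w\,D|E|\dlog=\int Dw\,|E|\dlog .
\]
Subtracting this identity proves the lemma.
\end{proof}

\section{Existence and continuous dependence on the trace}\label{sect:existence}

\begin{lemma}\label{lem:compact}
Let $H_j\to H$ in $\cH$, and let $n^j$ solve \eqref{equation} on $(-\log|H_j|,\infty)$ with trace $H_j$. Then there is a solution $n$ with trace $H$, and $n^j_\theta\to n_\theta$ weakly for every $\theta>\theta_0:=-\log|H|$. Moreover $N_j\to N$ at every continuity point of $N$.
\end{lemma}

\begin{proof}
By the uniqueness in Theorem~\ref{thm:contraction}, it suffices to prove this along a subsequence.

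\medskip\noindent\textit{Step 1: compactness.}
For $r\le1\le R$, \eqref{eq:mono} gives
\[
\int_{\{x<r\}\cup\{x>R\}}\omega\de n^j_\theta\le2\pr{r^p\omega_r+\omega_R}{n^j_\theta}\le2\pr{r^p\omega_r+\omega_R}{H_j}.
\]
The function $(r^p\omega_r+\omega_R)/\omega$ is at most $2$, and it tends to zero locally uniformly as $r\to0$ and $R\to\infty$. Since $(\omega H_j)$ is tight, the measures $\omega n^j_\theta$ are tight, uniformly in $j$ and $\theta$.

By \eqref{eq:lip}, for each $\phi\in C_c^\infty$ the functions $\pr\phi{n^j_\theta}$ are uniformly Lipschitz in the variable $e^\theta$. This holds up to the endpoint $e^\theta=1/|H_j|$, where their value is $\pr\phi{H_j}$. So along a subsequence $\omega n^j_\theta\to\omega n_\theta$ weakly for all $\theta>\theta_0$. The limit $\omega n_\theta$ is weakly continuous and tends to $\omega H$ as $\theta\downarrow\theta_0$. Also $|n_\theta|\le e^{-\theta}$.

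\medskip\noindent\textit{Step 2: the moments $N_j$.}
If $a=0$, then $N_j(\theta)=e^{-\theta}=:\bar N(\theta)$. Let $a>0$ and $\alpha=\min\{a,\delta\}$. For $\phi\in C_c^\infty$, estimate \eqref{eq:bound} gives
\begin{equation}\label{eq:alpha}
|\cR\phi|\le C_\phi\bigl(x^{\alpha-a}+y^{\alpha-a}\bigr).
\end{equation}
By H\"older's inequality,
\[
\Bigl|\frac{\mathrm d}{\mathrm d\theta}\pr\phi{n^j_\theta}\Bigr|\le C_\phi\,e^{-(1+\alpha/a)\theta}N_j(\theta)^{-\alpha/a}.
\]
Suppose that $N_j(\theta_1)\to\infty$ along a subsequence, for some $\theta_1>\theta_0$. By \eqref{eq:MN}, the right-hand side then tends to zero locally uniformly on $(\theta_0,\theta_1]$. So $n$ is constant there, and $H=n_{\theta_1}$. This is impossible, since $|n_{\theta_1}|\le e^{-\theta_1}<|H|$.

Thus $N_j(\theta)$ is bounded for each $\theta$. By \eqref{eq:MN} and Helly's theorem we may assume that $N_j\to\bar N$ pointwise, with $\bar N$ locally bounded. The bound on $N_j$ also makes $n^j_\theta$ tight at the origin. Hence, if $a>0$, then $n^j_\theta\to n_\theta$ weakly, $|n_\theta|=e^{-\theta}$, and $0<N\le\bar N$.

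\medskip\noindent\textit{Step 3: the limit equation.}
For $\phi\in C_c^\infty$ we can pass to the limit in $\iint\cR\phi\de n^j_\theta\de n^j_\theta$. If $a>0$, the integrand is uniformly integrable by \eqref{eq:alpha} and the bound on $N_j$. If $a=0$, then $|\cR\phi|\le C_\phi\,\omega(x)\omega(y)$, by \eqref{eq:bound} and because $\cR\phi$ vanishes when both variables are small. Dominated convergence in $\theta$, based on \eqref{eq:lip}, shows that $n$ satisfies \eqref{equation} with $\bar N$ in place of $N$.

By \eqref{eq:crude} this identity extends to $\phi=1$. Since $\cR1=-x^{-a}-y^{-a}$,
\[
\frac{\mathrm d}{\mathrm d\theta}|n_\theta|=-\frac{N(\theta)}{\bar N(\theta)}\,|n_\theta| .
\]
If $a>0$, we know that $|n_\theta|=e^{-\theta}$, so $N=\bar N$ almost everywhere. As $e^{\gamma\theta}\bar N$ is monotone, equality holds at every continuity point of $N$.

If $a=0$, the equation reads $\frac{\mathrm d}{\mathrm d\theta}|n_\theta|=-e^\theta|n_\theta|^2$. By lower semicontinuity and the bound $|n_\theta|\le e^{-\theta}$, we have $|n_\theta|\to|H|=e^{-\theta_0}$ as $\theta\downarrow\theta_0$. Hence $|n_\theta|=e^{-\theta}$. It follows that $N=\bar N$ and that $n^j_\theta\to n_\theta$ weakly.

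In both cases $n$ solves \eqref{equation} with trace $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
We use the following special case of \cite[Theorem~2.1]{Nor99}. If a symmetric measurable kernel satisfies $0\le K\le C(1+x+y)$, and the initial number distribution integrates $(1+x)^2$, then \eqref{eq:smol} has a global measure solution that conserves mass.

This applies to $K\mathbf 1_{\{x,y\ge\varepsilon\}}$ with data supported in $[\varepsilon,1/\varepsilon]$. The solution stays supported in $[\varepsilon,\infty)$, so it is a solution for $K$ in our sense. By Lemma~\ref{lem:frame} and Remark~\ref{rm:scaling}, every compactly supported $H\in\cH$ is therefore a trace. A general $H$ is the limit in $\cH$ of its restrictions to $[1/j,j]$. So Lemma~\ref{lem:compact} gives existence, as well as continuous dependence. Uniqueness is Theorem~\ref{thm:contraction}.

For the last assertion, note that $\pr\omega{n_\theta}$ is bounded. By \eqref{eq:lip}, $n_\theta$ has a vague limit $H$ as $\theta\to-\infty$. The measures $\omega n_\theta$ are tight at the origin because $q<p$. They are tight at infinity because \eqref{eq:step} gives
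\[
T_{n_\theta}(R)\le T_{n_{\theta'}}(R/2)+Ce^{\theta'}\qquad\text{for }\theta\le\theta'\le0,\ R\ge1 .
\]
So $\omega n_\theta\to\omega H$ weakly. Finally $|H|\ge\pr{\omega_R}H\ge\pr{\omega_R}{n_\theta}$ by \eqref{eq:mono}. Letting $R\to0$ and then $\theta\to-\infty$ gives $|H|=\infty$.
\end{proof}

\section{Asymptotic decay of scaling limits}\label{sect:decay}

We use the following standard facts about a measurable function $V$ that is regularly varying with index $r$, see \cite[Sections~1.5 and~1.8]{BGT}. Potter's bounds state that, for each $\varepsilon>0$ and all large $x\le x'$, the ratio $V(x')/V(x)$ lies between $\frac12(x'/x)^{r-\varepsilon}$ and $2(x'/x)^{r+\varepsilon}$. If $r>0$, then $\int^xV(u)\,\mathrm du/u\sim V(x)/r$. In that case $V$ is also asymptotic to a continuous strictly increasing function, whose inverse is regularly varying with index $1/r$.

We also use convergence of types. If $\mu_j\to\mu$ and $\mu_j(\lambda_j\,\cdot)\to\mu'$ weakly, all being probability measures on $(0,\infty)$, then $\lambda_j\to\lambda\in(0,\infty)$ and $\mu'=\mu(\lambda\,\cdot)$. In this section constants may depend on the solution.

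The first lemma shows that a bound on the position of the front controls the whole tail.

\begin{lemma}\label{lem:tail}
Let $n$ solve \eqref{equation} on $(0,\infty)$ with trace $n_0$, and let $\rho\in(0,\infty)$. Let $\zeta:[0,\infty)\to(0,\infty)$ be continuous and strictly increasing, with $\zeta(\theta+h)/\zeta(\theta)\to e^{h/\rho}$ as $\theta\to\infty$ for every $h$. Assume that
\begin{equation}\label{eq:tight}
\lim_{\lambda\to\infty}\ \sup_{\theta\ge0}\ e^\theta\,T_{n_\theta}(\lambda\zeta(\theta))=0 .
\end{equation}
Let $\Theta=\zeta^{-1}$, extended by zero to $(0,\zeta(0))$, and let $U=e^\Theta$. Then $U(R)T_{n_\theta}(R)$ is bounded for $\theta\ge0$ and $R>0$. Moreover there is $\varepsilon>0$ such that every step function $\phi$ satisfies
\begin{equation}\label{eq:frozen}
U(R)\,\bigl|\pr{\phi_R}{n_0-n_{\Theta(R)-h}}\bigr|\le C_\phi\,e^{-\varepsilon h}\qquad\text{for }0\le h\le\Theta(R).
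\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: bound on $\kappa$.}
Let $R\ge\zeta(0)$. Apply \eqref{eq:speed} with $\phi=W=\omega_R$ and $r=0$, and split the integral at $y=\lambda\zeta(\theta)$. This gives
\[
\partial_\theta\kappa\ge\kappa-C\Bigl(\frac{\lambda\zeta(\theta)}R\Bigr)^p-Ce^\theta\,T_{n_\theta}(\lambda\zeta(\theta))\,\kappa .
\]
By \eqref{eq:tight} we can fix $\lambda$ so that the last term is at most $\kappa/2$ in absolute value. Let $\varepsilon=\min\{\frac14,\frac p{2\rho}\}$. Since $R=\zeta(\Theta(R))$, Potter's bounds give
\[
\partial_\theta\kappa\ge\tfrac12\kappa-Ce^{-\varepsilon(\Theta(R)-\theta)}\qquad\text{for }0<\theta<\Theta(R).
\]
We integrate backwards from $\Theta(R)$, where $\kappa\le1$, and obtain
\[
\kappa(\theta,R)\le Ce^{-\varepsilon(\Theta(R)-\theta)}\qquad\text{for }0\le\theta\le\Theta(R).
\]

\medskip\noindent\textit{Step 2: bound on the tail.}
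Fix $R_0$, and let $S$ be the supremum of $U(R)T_{n_\theta}(R)$ over $\theta\ge0$ and $R\le R_0$. It is finite, being at most $U(R_0)$. We have $U(R)\le CU(R/4)$. So \eqref{eq:step} and Step 1 give, for $R\le R_0$, $h\geq0$ and $0\le\theta\le\Theta(R)-h$,
\begin{equation}\label{eq:S}
U(R)\,\bigl|\pr{\phi_R}{n_\theta-n_{\Theta(R)-h}}\bigr|\le C_\phi\,Se^{-\varepsilon h}.
\end{equation}
For $\theta\ge\Theta(R)-h$ we have $U(R)|n_\theta|\le e^h$. Since $T_{n_\theta}(R)\le\pr{\phi_R}{n_\theta}$, the two bounds together yield $S\le e^h+C_\phi Se^{-\varepsilon h}$. For large $h$ this bounds $S$ independently of $R_0$. Then \eqref{eq:frozen} is \eqref{eq:S} with $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
\textit{Step 1: the limit is a profile.}
We may assume that $s$ is continuous on $[0,\infty)$. Indeed, the function $\tilde s$ defined by $\pr{x/(x+\tilde s(t))}{m_t}=\pr{x/(x+1)}\mu$ is continuous and asymptotic to $s$. Take $\theta(0)=0$ and $\xi(\theta)=e^{-\theta}s(t)$. Then
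\begin{equation}\label{eq:conv}
e^\theta n_\theta(\xi(\theta)\,\cdot)\to\mu\qquad\text{as }\theta\to\infty .
\end{equation}
These measures are the traces of the solutions $h\mapsto e^\theta n_{\theta+h}(\xi(\theta)\,\cdot)$, $h>0$. By Theorem~\ref{thm:levy}, those solutions converge to the solution $\nu$ with trace $\mu$.

We compare this with \eqref{eq:conv} at $\theta+h$. Convergence of types gives
\[
\frac{\xi(\theta+h)}{\xi(\theta)}\to\lambda(h)\in(0,\infty),\qquad\nu_h=e^{-h}\mu(\cdot/\lambda(h)).
\]
The function $\lambda$ is measurable and $\lambda(h+h')=\lambda(h)\lambda(h')$. So $\lambda(h)=e^{\beta h}$ for some $\beta\in\R$. By Remark~\ref{rm:scaling}, $\mu$ is a profile with $b=(1+\beta)M_\gamma(\mu)$, and \eqref{eq:ss} extends $\nu$ to a solution on $\R$.

The family in \eqref{eq:conv} is weakly continuous on $[0,\infty)$ and convergent, hence tight. So \eqref{eq:tight} holds whenever $\xi/\zeta$ is bounded. If $\beta\le0$, then Lemma~\ref{lem:tail} applies to both $n$ and $\nu$, with $\zeta(\theta)=e^{\theta/q}$ for any $q>0$. Thus $T_{m_0}$ and $T_\mu$ decay faster than any power, and (b) holds. From now on let $\beta=1/\rho>0$.

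\medskip\noindent\textit{Step 2: the two tails have the same constant.}
Apply Lemma~\ref{lem:tail} with a continuous strictly increasing $\zeta\sim\xi$. Then $U$ is regularly varying with index $\rho$. Hence $T_{m_0}(x)\le C/U(x)=O(x^{-q})$ for $q<\rho$.

Let $\phi$ be a step function, $h>0$ and $r=e^{h/\rho}$. By \eqref{eq:conv}, $U(R)\pr{\phi_R}{n_{\Theta(R)-h}}\to r^\rho\pr{\phi_r}\mu$ as $R\to\infty$. So \eqref{eq:frozen} gives
\[
\limsup_{R\to\infty}\ \bigl|U(R)\pr{\phi_R}{m_0}-r^\rho\pr{\phi_r}\mu\bigr|\le C_\phi\,r^{-\varepsilon\rho}.
\]
It follows that $U(R)\pr{\phi_R}{m_0}$ and $R^\rho\pr{\phi_R}\mu$ converge to the same finite limit $c(\phi)$.

For $\lambda\in(1,2]$, choose $\phi$ vanishing on $(0,1/\lambda]$. Then $\phi_{\lambda R}\le\mathbf 1_{(R,\infty)}\le\phi_R$. So all limit points of $U(R)T_{m_0}(R)$ and $R^\rho T_\mu(R)$ lie in $[\lambda^{-\rho}c(\phi),c(\phi)]$. As $\lambda$ is arbitrary,
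\[
\lim_{R\to\infty}U(R)T_{m_0}(R)=\lim_{R\to\infty}R^\rho T_\mu(R)=:c\in[0,\infty).
\]
If $c>0$, then (a) holds.

\medskip\noindent\textit{Step 3: the case $c=0$.}
Now $\pr{\phi_R}{\nu_\theta}\to0$ as $\theta\to-\infty$. Let $q=\frac12\min\{p,\rho\}$. Then $\omega(x)\le x^q$ and $\pr{x^q}\mu<\infty$, so $e^\theta\pr{\omega_R}{\nu_\theta}\le Ce^{q\theta/\rho}R^{-q}$.

Suppose that $T_\mu(x)\le Cx^{-r}$ for some $r\ge\rho$, as is the case for $r=\rho$. Then $T_{\nu_\theta}(R/4)\le CR^{-r}$ for $\theta\le0$. Integrating \eqref{eq:step} for $\nu$ over $(-\infty,0)$ gives
\[
T_\mu(R)\le\pr{\phi_R}{\nu_0}\le CR^{-r-q}.
\]
By iteration, $\mu$ has finite moments of all positive orders. Finally, \eqref{eq:mono} gives
\[
0<\pr\omega\mu\le\pr\omega{\nu_\theta}\le e^{(p/\rho-1)\theta}\pr{x^p}\mu\qquad\text{for all }\theta\le0 .
\]
This forces $\rho\ge p=\rho_*$, so (b) holds.
\end{proof}

We can now prove the main theorem.

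\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement on the Cauchy problem follows from Theorem~\ref{thm:levy} and Lemma~\ref{lem:frame}. Fix $\rho\in(0,p)$.

\medskip\noindent\textit{Step 1: existence of the profile.}
The measure $H_\rho=\rho x^{-1-\rho}\de x$ belongs to $\cH$ and is invariant under $H\mapsto e^hH(e^{h/\rho}\,\cdot)$. By uniqueness and Remark~\ref{rm:scaling}, the solution with trace $H_\rho$ has the form $\nu_\theta=e^{-\theta}\bar\mu_\rho(e^{-\theta/\rho}\,\cdot)$, where $\bar\mu_\rho=\nu_0$. So $\bar\mu_\rho$ is a profile satisfying \eqref{eq:b}. Since $T_{\nu_\theta}(1)\to1$ as $\theta\to-\infty$, we have $T_{\bar\mu_\rho}(x)\sim x^{-\rho}$.

\medskip\noindent\textit{Step 2: convergence.}
Let $T_{m_0}$ be regularly varying with index $-\rho$. Choose a continuous $\xi$ with $e^\theta T_{m_0}(\xi(\theta))\to1$. It is regularly varying with index $1/\rho$ as a function of $e^\theta$, and any other function with this limit property is asymptotic to it.

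The tails of the measures $e^\theta m_0(\xi(\theta)\,\cdot)$ converge pointwise to $x^{-\rho}$. By Potter's bounds they are at most $Cx^{-q}$ on $(0,1]$, for a fixed $q\in(\rho,p)$. So these measures converge to $H_\rho$ in $\cH$. They are the traces of the solutions $h\mapsto e^\theta n_{\theta+h}(\xi(\theta)\,\cdot)$, $h>-\theta$. Lemma~\ref{lem:compact} at $h=0$ gives, with $s=e^\theta\xi(\theta)$,
\[
m_t(s\,\cdot)\to\bar\mu_\rho,\qquad s^aM_\gamma(m_t)\to M_\gamma(\bar\mu_\rho).
\]
If $\gamma=1$, then $\theta=t$ and $\bar\mu_\rho=\mu_\rho$, and (iii) follows. If $\gamma<1$, let $b$ be the coefficient of $\bar\mu_\rho$. Then
\[
t=\int_0^\theta\frac{\mathrm d\theta'}{M_\gamma(m_{t(\theta')})}\sim\frac1{M_\gamma(\bar\mu_\rho)}\int_0^\theta\bigl(e^{\theta'}\xi(\theta')\bigr)^a\de\theta'\sim\frac{s^a}{a(1+1/\rho)M_\gamma(\bar\mu_\rho)}=\frac{s^a}{ab}.
\]
Hence $m_t((at)^{1/a}\,\cdot)\to\bar\mu_\rho(b^{-1/a}\,\cdot)=\mu_\rho$. This proves (iii) and the sufficiency in (ii).

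\medskip\noindent\textit{Step 3: necessity and uniqueness.}
Suppose that a solution has a scaling limit satisfying \eqref{eq:b}. As $\rho<\rho_*$, case (a) of Theorem~\ref{thm:limits} holds. So the initial tail is regularly varying with index $-\rho$, which completes (ii).

Any profile $\mu$ satisfying \eqref{eq:b} is the scaling limit of the self-similar solution with datum $\mu$. Thus $T_\mu$ is regularly varying with index $-\rho$. By Step 2, the same solution also has the scaling limit $\bar\mu_\rho$. By convergence of types, $\mu$ is a dilate of $\bar\mu_\rho$. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) The map $m_0\mapsto\sup_{x\ge2}T_{m_0}(x)\log x$ is lower semicontinuous. The set where it is infinite is therefore a $G_\delta$, and it is clearly dense. By Theorem~\ref{thm:limits}, no datum in this set has a scaling limit.

(ii) For $\rho\in(0,\rho_*)$, let $H$ give mass $2^{-\rho j}$ to the point $2^j$, for each $j\in\mathbb Z$. Then $H=2^\rho H(2\,\cdot)$, so the solution with trace $H$ satisfies $n_\theta=2^\rho n_{\theta+\rho\log2}(2\,\cdot)$. It is not of the form \eqref{eq:ss}, because $H$ is not invariant under any of the groups $H\mapsto e^hH(e^{\beta h}\,\cdot)$, $h\in\R$.

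(iii) Let $(\rho_j)$ list each rational number in $(0,p)$ infinitely often. We define a continuous tail $T=T_{m_0}$ inductively. It equals $1$ up to $x_1=1$ and is proportional to $x^{-\rho_j}$ on $[x_j,x_{j+1}]$. Here $x_{j+1}=\lambda_j^2x_j$, where $\lambda_j>j$ is so large that $\lambda_j^{\rho_j-p}\le T(x_j)/j$.

Put $R_j=\lambda_jx_j$. The measure $m_0(R_j\,\cdot)/T(R_j)$ coincides with $H_{\rho_j}$ on $(1/\lambda_j,\lambda_j)$. It has mass $\lambda_j^{-\rho_j}$ to the right of this interval, and the integral of $\omega$ to the left of it is at most $1/j$. Along the indices with $\rho_j=\rho$, these measures therefore converge to $H_\rho$ in $\cH$. By Theorem~\ref{thm:levy}, the rescalings of $m_t$ accumulate at $\bar\mu_\rho$ for every rational $\rho\in(0,p)$.

The same theorem shows that $\bar\mu_\rho$ depends continuously on $\rho$. The set of accumulation points is closed and invariant under dilations, so it contains every $\mu_\rho$.
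\end{proof}

\end{document}
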